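\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\G}{\mathcal{G}}
\newcommand{\same}{\operatorname{same}}
\newcommand{\opp}{\operatorname{opp}}

\title[Distinguishing Lattice Path Matroids]{Distinguishing Lattice Path
Matroids by Enumerative Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper asks which enumerative invariants tell lattice path
  matroids apart.  We show that the Tutte polynomial does not: there
  are arbitrarily large families of nonisomorphic connected graphic
  lattice path matroids with a common Tutte polynomial.  Penaguiao and
  Rehberg asked whether the quasisymmetric function of Billera, Jia,
  and Reiner distinguishes loopless lattice path matroids.  We prove
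  that it distinguishes each graphic one from all other loopless
  matroids, and that it distinguishes all but an exponentially small
  proportion of the connected ones from all other loopless lattice
  path matroids.  Their question remains open for the matroids that
  these two results do not cover.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A connected lattice path matroid is encoded by a region between two
lattice paths, and the matroid determines this region up to a rotation.
This paper is concerned with whether the region can be recovered from
enumerative data alone.  We consider the Tutte polynomial, the
quasisymmetric function $F(M)$ of Billera, Jia, and Reiner~\cite{bjr},
and Derksen's invariant $\G(M)$~\cite{derksen}.  For loopless matroids
the last two carry the same information.

Nested matroids, which are the lattice path matroids with only one
nontrivial bounding path, are determined by their Tutte
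polynomials~\cite{thesis}, and $F$ distinguishes the loopless matroids
of rank two~\cite{luoto}.  In the other direction, Bonin and de
Mier~\cite{config} showed that almost every lattice path matroid shares
its $\G$-invariant, and so its Tutte polynomial, with some
nonisomorphic matroid.  It is therefore natural to compare lattice path
matroids only with one another.  As a counterpart of Stanley's
conjecture on chromatic symmetric functions of trees, Penaguiao and
Rehberg~\cite{pr} asked whether $F$ distinguishes loopless lattice path
matroids.  We settle the corresponding question for the Tutte
polynomial, in the negative.  We answer their question positively for
all graphic, and for almost all connected, lattice path matroids, but
we do not answer it in full.

Section~\ref{sec:back} collects the facts about lattice path matroids
and invariants that we need.  In Section~\ref{sec:flags} we show that
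every connected lattice path matroid can be recovered by counting
certain short flags of sets, and that $\G$ gives a weighted version of
these counts.  Section~\ref{sec:snakes} treats graphic lattice path
matroids, for which the weights are trivial; we show that $\G$
determines each of them among all matroids.  Section~\ref{sec:most}
gives a condition under which the weights can be ignored, and shows
that the proportion of connected lattice path matroids that fail it is
exponentially small.  In the last section we construct, for each $k$, a
family of $2^k$ nonisomorphic connected lattice path matroids on
$(3^{k+2}-1)/2$ elements with the same Tutte polynomial.  We know of no
earlier example of even two such matroids.

For matroid terminology we refer to~\cite{ox}.  The \emph{type} of a
matroid is the pair (nullity, rank), viewed as a point of
$\mathbb{Z}^2$.  The coordinates of a point are its \emph{abscissa} and
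its \emph{height}, and their sum is its \emph{level}, denoted $|a|$ for
the point $a$.  We write $a<b$ if both coordinates of $b-a$ are
positive, and we write $0$ for the origin.

\section{Background}\label{sec:back}

This section fixes our notation, first for lattice path matroids and
then for the invariants.

\subsection{Corners and Connected Flats}

Paths use the steps $E=(1,0)$ and $N=(0,1)$.  Let $P$ and $Q$ be paths
from $0$ to $t=(m,r)$ such that $P$ is nowhere above $Q$, and call the
closed set that they bound the \emph{region}.  The \emph{lattice path
matroid} $M[P,Q]$ of~\cite{lpm1} has ground set $\{1,\ldots,m+r\}$.  It
has one basis for each path from $0$ to $t$ in the region, namely the
set of positions of the North steps of that path.  Its type is $t$.
Cutting the region at the points where $P$ and $Q$ meet splits the
matroid into its components; in particular, $M[P,Q]$ is connected
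exactly when the paths meet only at $0$ and $t$~\cite{lpm2}.

For the rest of this subsection, let $M=M[P,Q]$ be connected with
$t>0$.  We write $\bar a$ for $t-a$.  An \emph{upper corner} is a point
at which an East step of $Q$ is followed by a North step.  A
\emph{lower corner} is a point at which a North step of $P$ is followed
by an East step.  The \emph{corner sets} of $M$ are
$$A=\{a\,:\,a\text{ is an upper corner}\}\qquad\text{and}\qquad
B=\{b\,:\,\bar b\text{ is a lower corner}\}.$$
Each is a chain under $<$ that lies strictly between $0$ and $t$.
Rotating the region by $180^\circ$ gives an isomorphic matroid and
interchanges $A$ and $B$, so $t$ and the unordered pair $\{A,B\}$
determine $M$ up to isomorphism.  Since $M$ is connected,
\begin{equation}\label{eq:conn}
  \text{no point $a$ satisfies both $a\in A$ and $\bar a\in B$.}
\end{equation}

For $a\in A$, let $I_a$ consist of the first $|a|$ elements of $M$.
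For $b\in B$, let $J_b$ consist of the last $|b|$ elements.  These are
the fundamental flats of Bonin and de Mier, and the next theorem
restates two of their results~\cite[Section 5]{lpm2}.

\begin{thm}\label{thm:bdm}
  Let $M=M[P,Q]$ be connected of type $t>0$.
  \begin{itemize}
  \item[(i)] The isomorphism class of $M$ determines the region up to a
    $180^\circ$ rotation.
  \item[(ii)] The proper flats $X$ for which $|X|\geq 2$ and $M|X$ is
    connected are the sets $I_a$, the sets $J_b$, and the sets
    $I_a\cap J_b$ with $\bar b<a$, where $a\in A$ and $b\in B$.
  \end{itemize}
\end{thm}

A \emph{node} is $0$, $t$, or a corner of either kind.  For nodes
$y<z$, let $M(y,z)$ be the lattice path matroid on
$\{|y|+1,\ldots,|z|\}$ whose bases come from the paths from $y$ to $z$
in the region.

\begin{lemma}\label{lem:window}
  For nodes $y<z$, the matroid $M(y,z)$ is connected and has type
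  $z-y$.  Its upper and lower corners are the upper and lower corners
  $c$ of $M$ with $y<c<z$.
\end{lemma}

\begin{proof}
  The region of $M(y,z)$ is the intersection of the region of $M$ with
  the rectangle spanned by $y$ and $z$.  Fix a level strictly between
  $|y|$ and $|z|$.  On this level the lattice points of the region and
  those of the rectangle form two intervals, each with at least two
  points.  Since $y$ and $z$ are nodes and $M$ is connected, the points
  $y+(0,1)$ and $z-(1,0)$ are in the region.  Hence the point of $Q$ on
  this level has greater height than $y$ and smaller abscissa than $z$,
  so it is strictly above the lower end of the interval of the
  rectangle.  Symmetrically, the point of $P$ is strictly below the
  upper end of that interval.  Thus the two intervals share at least
  two points, and $M(y,z)$ is connected.

  The upper path of $M(y,z)$ runs North from $y$, then along a possibly
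  empty part of $Q$, and then East to $z$.  This gives the assertion
  about upper corners, and lower corners are treated in the same way.
\end{proof}

The bases of $M|X\oplus M/X$ are the bases of $M$ that meet $X$ in as
many elements as possible.  For $X=I_a$ these come from the paths
through $a$, for $X=J_b$ from the paths through $\bar b$, and for
$X=I_a\cap J_b$ with $\bar b<a$ from the paths through both points.  We
obtain the following table.
\begin{equation}\label{eq:minors}
\begin{array}{c|c|c}
  X & M|X & M/X\\ \hline
  I_a & M(0,a) & M(a,t)\\
  J_b & M(\bar b,t) & M(0,\bar b)\\
  I_a\cap J_b & M(\bar b,a) & M(0,\bar b)\oplus M(a,t)
\end{array}
\end{equation}

\subsection{The Invariants}

Now let $M$ be any matroid on $n\geq 1$ elements.  The function $F(M)$
is the sum of the monomials $\prod_{e}x_{f(e)}$ over all weightings $f$
of $E(M)$ by positive integers for which $M$ has a unique basis of
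minimum weight.  (Using maximum weight, as in~\cite{pr}, gives an
equivalent invariant.)

Let $\mathcal{W}$ be the rational vector space whose basis is the set
of words in the letters $0$ and $1$, graded by length.  An ordering
$e_1,\ldots,e_n$ of $E(M)$ gives the word $r_1\cdots r_n$ in which
$r_i=r(\{e_1,\ldots,e_i\})-r(\{e_1,\ldots,e_{i-1}\})$, and $\G(M)$ is
the sum of these $n!$ words.  We use three results of
Derksen~\cite{derksen}.
\begin{itemize}
\item[(G1)] $\G(M\oplus M')$ is the shuffle product of $\G(M)$ and
  $\G(M')$.
\item[(G2)] The invariants of the $n$-element matroids span the
  degree-$n$ part of $\mathcal{W}$.
\item[(G3)] Both $F(M)$ and the Tutte polynomial are images of $\G(M)$
  under linear maps that do not depend on $M$.
\end{itemize}

The next lemma is a known consequence of~\cite{bjr} and~\cite{derksen};
see~\cite{df,pr} for related results.  It allows us to work with $\G$
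from now on.

\begin{lemma}\label{lem:FG}
  For loopless matroids $M$ and $M'$, we have $F(M)=F(M')$ if and only
  if $\G(M)=\G(M')$.
\end{lemma}

\begin{proof}
  By~\cite{bjr}, the functions $F(M)$ of the $n$-element matroids span
  the space of quasisymmetric functions of degree $n$, which has
  dimension $2^{n-1}$.  Replacing a loop by an isthmus does not change
  $F$, so loopless matroids suffice.  Their $\G$-invariants lie in the
  span of the $2^{n-1}$ words of length $n$ that begin with $1$.  On
  this span the map in (G3) is thus surjective, and hence injective.
\end{proof}

Crapo's invariant is
$\beta(M)=(-1)^{r(M)}\sum_{X\subseteq E(M)}(-1)^{|X|}r(X)$.  Since a
set of size $i$ is an initial segment of $i!\,(n-i)!$ orderings, we
have $\beta(M)=\lambda\bigl(\G(M)\bigr)$, where $\lambda$ is the linear
functional given by
$$\lambda(r_1\cdots r_n)=(-1)^{r_1+\cdots+r_n}\sum_{i=1}^n
(-1)^i\,\frac{r_1+\cdots+r_i}{i!\,(n-i)!}.$$
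Assume $n\geq 2$.  Then $\beta(M)$ is positive if $M$ is connected and
zero otherwise~\cite{crapo}.  Also, $\beta(M)=1$ if and only if $M$ is
a series-parallel network, that is, $M$ is connected and has no
$U_{2,4}$- or $M(K_4)$-minor~\cite{bry}.

The following lemma reduces our questions to connected matroids.  Its
proof parallels those of the irreducibility theorems for Tutte
polynomials~\cite{mmn} and for $P$-partition enumerators~\cite{lw}.

\begin{lemma}\label{lem:comp}
  If $\G(M)=\G(M')$, then the components of $M$ and $M'$ can be paired
  so that paired components have the same $\G$-invariant.
\end{lemma}

\begin{proof}
  Under the shuffle product, $\mathcal{W}$ is a graded polynomial ring
  over $\mathbb{Q}$~\cite{radford}, so it has unique factorization.  By
  (G1) and (G2), $\lambda$ vanishes on every product of two homogeneous
  elements of positive degree.  Hence $\G(K)$ is irreducible if $K$ is
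  connected with at least two elements.  It is also irreducible if $K$
  has one element, since it then has degree one.  By (G1), the
  invariants of the components of $M$ and $M'$ therefore agree up to
  order and scalar factors.  These factors are $1$ since the
  coefficients of $\G(K)$ sum to $|E(K)|!$.
\end{proof}

\section{Connected Flags}\label{sec:flags}

In this section we introduce the counts on which our positive results
rest, we evaluate them for lattice path matroids, and we show that they
determine the corner sets.

\begin{dfn}
  Let $u_1,\ldots,u_k>0$ be points whose sum is the type of $M$.  A
  \emph{connected flag} of type $(u_1,\ldots,u_k)$ is a chain
  $\emptyset=X_0\subset X_1\subset\cdots\subset X_k=E(M)$ in which each
  minor $(M|X_i)/X_{i-1}$ is connected and has type $u_i$.  The number
  of such flags is denoted by $c_M(u_1,\ldots,u_k)$.
\end{dfn}

\begin{lemma}\label{lem:flags}
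  Assume $\G(M)=\G(M')$.
  \begin{itemize}
  \item[(a)] The functions $c_M$ and $c_{M'}$ vanish at the same
    arguments.
  \item[(b)] If $\beta(M)=1$, then $c_M=c_{M'}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Cut each word of $\G(M)$ into consecutive pieces of lengths
  $|u_1|,\ldots,|u_k|$.  As in~\cite{bk,derksen}, grouping the
  orderings by their initial segments shows that the result is
  $$\sum \G(M|X_1)\otimes\G\bigl((M|X_2)/X_1\bigr)\otimes\cdots\otimes
  \G(M/X_{k-1}),$$
  where the sum is over all chains with $|X_i-X_{i-1}|=|u_i|$.  The
  type of a minor is given by the numbers of zeros and ones in any of
  its words, so we can select the terms whose minors have types
  $u_1,\ldots,u_k$.  Applying $\lambda$ to each factor then shows that
  $\G(M)$ determines
  $$\sum\ \prod_{i=1}^k\beta\bigl((M|X_i)/X_{i-1}\bigr),$$
  where the sum is over the connected flags of type
  $(u_1,\ldots,u_k)$.  Every term is positive, which proves (a).  If
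  $\beta(M)=1$, then $\beta(M')=1$.  A connected minor, with at least
  two elements, of a series-parallel network is again a series-parallel
  network, so in this case every term is $1$ for both matroids.
\end{proof}

For a connected lattice path matroid with corner sets $A$ and $B$, let
$1_A$ and $1_B$ be their indicator functions, and set
\begin{align*}
  \same(a,b)&=1_A(a)\,1_A(b)+1_B(a)\,1_B(b),\\
  \opp(a,b)&=1_A(a)\,1_B(b)+1_B(a)\,1_A(b).
\end{align*}

\begin{thm}\label{thm:count}
  Let $M$ be a connected lattice path matroid of type $t>0$.  If
  $0<u<t$, then
  \begin{equation}\label{eq:two}
    c_M(u,\bar u)=1_A(u)+1_B(u).
  \end{equation}
  If $u,v,w>0$ and $u+v+w=t$, then
  \begin{equation}\label{eq:three}
    c_M(u,v,w)=\same(u,\bar w)+\opp(u,v)+\opp(\bar v,\bar w).
  \end{equation}
\end{thm}

\begin{proof}
  Consider a connected flag with $k\geq 2$.  A loop of $M/X_1$ would be
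  a loop of one of the later minors, so $X_1$ is a flat.  It is
  therefore one of the sets in part (ii) of Theorem~\ref{thm:bdm}.  By
  table~(\ref{eq:minors}) and Lemma~\ref{lem:window}, the contraction
  $M/X_1$ is connected exactly when $X_1$ is some $I_a$ or $J_b$.  This
  proves Eq.~(\ref{eq:two}).

  Now let $k=3$.  If $X_1=I_a$, apply the case $k=2$ to
  $M/X_1=M(a,t)$, whose corners are given by Lemma~\ref{lem:window}.
  There are two possibilities.  The set $X_2$ can be $I_{a'}$ with
  $a'\in A$ and $a<a'$, in which case the flag has type
  $(a,a'-a,t-a')$.  Otherwise $X_2$ is $I_a\cup J_b$ with $b\in B$ and
  $a<\bar b$, and the flag has type $(a,b,t-a-b)$.  For flags of type
  $(u,v,w)$, the inequalities just mentioned follow from $v>0$ and
  $w>0$.  Thus these flags, together with the analogous ones in which
  $X_1=J_b$, are counted by $\same(u,\bar w)+\opp(u,v)$.

  Finally, let $X_1=I_a\cap J_b$ with $\bar b<a$.  The set $X_2-X_1$
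  lies in one of the two components of $M/X_1$, and it is all of that
  component since $M/X_2$ is connected.  The two resulting flags have
  types $(a-\bar b,\bar b,\bar a)$ and $(a-\bar b,\bar a,\bar b)$.  For
  flags of type $(u,v,w)$ the inequality $\bar b<a$ follows from $u>0$,
  so these flags are counted by $\opp(\bar v,\bar w)$.
\end{proof}

Equation~(\ref{eq:two}) gives the union of $A$ and $B$ as a multiset.
The difficulty is to sort its points into the two chains, since
Eq.~(\ref{eq:three}) mixes information about three pairs of points.
The next theorem shows that connectivity, in the form of
condition~(\ref{eq:conn}), resolves the ambiguity.

\begin{thm}\label{thm:recover}
  Let $M$ and $M'$ be connected lattice path matroids of type $t>0$.
  If $c_M$ and $c_{M'}$ agree on all pairs and all triples, then $M$
  and $M'$ are isomorphic.
\end{thm}

\begin{proof}
  Primes refer to $M'$.  By Eq.~(\ref{eq:two}), the function
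  $d=1_A+1_B$ is also $1_{A'}+1_{B'}$.  Set $s=1_A-1_B$ and
  $s'=1_{A'}-1_{B'}$.  Both functions are $\pm1$ where $d$ is $1$ and
  are zero elsewhere.  It suffices to prove that $s'=s$ or $s'=-s$.

  Set $\sigma(a)=s(a)+s(\bar a)$, and define $\sigma'$ likewise.  By
  condition~(\ref{eq:conn}), the numbers $s(a)$ and $s(\bar a)$ do not
  have opposite signs, and neither do $s'(a)$ and $s'(\bar a)$.
  Therefore
  \begin{equation}\label{eq:abs}
    |\sigma(a)|=|s(a)|+|s(\bar a)|=|\sigma'(a)|\qquad\text{for all }a.
  \end{equation}
  Moreover, if $s(a)\neq 0$, then $\sigma(a)$ has the sign of $s(a)$
  and $\sigma'(a)$ has the sign of $s'(a)$.

  We have $2\same(a,b)=d(a)d(b)+s(a)s(b)$ and
  $2\opp(a,b)=d(a)d(b)-s(a)s(b)$.  Hence, by Eq.~(\ref{eq:three}), for
  $u,v,w>0$ with sum $t$ the quantity
  $$\Phi(u,v,w)=s(u)s(\bar w)-s(u)s(v)-s(\bar v)s(\bar w)$$
  is unchanged when $s$ is replaced by $s'$.  So are the differences
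  \begin{align}
    \Phi(u,v,w)-\Phi(v,u,w)&=s(\bar w)\bigl(\sigma(u)-\sigma(v)\bigr),
    \label{eq:d1}\\
    \Phi(u,v,w)-\Phi(u,w,v)&=s(u)\bigl(\sigma(\bar w)-\sigma(v)\bigr).
    \label{eq:d2}
  \end{align}

  Assume that $s'$ is neither $s$ nor $-s$.  Then there are points $g$
  and $h$ with $s(g)s(h)=-s'(g)s'(h)\neq 0$.  They are distinct, and
  they lie in a common corner set of one of the two matroids, so we may
  assume $g<h$.  After interchanging $A'$ and $B'$ if necessary, we
  have $s'(g)=s(g)$ and $s'(h)=-s(h)$.  It follows that
  $$\sigma'(g)=\sigma(g)\neq0\qquad\text{and}\qquad
  \sigma'(h)=-\sigma(h)\neq 0.$$
  Take $u=g$, $v=h-g$, and $w=\bar h$.  Comparing
  expression~(\ref{eq:d1}) for $s$ and $s'$ gives
  $\sigma(v)+\sigma'(v)=2\sigma(g)$.  Comparing
  expression~(\ref{eq:d2}) gives $\sigma(v)-\sigma'(v)=2\sigma(h)$.
  Thus $\sigma(v)^2-\sigma'(v)^2=4\sigma(g)\sigma(h)\neq 0$, contrary
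  to Eq.~(\ref{eq:abs}).
\end{proof}

\section{Graphic Lattice Path Matroids}\label{sec:snakes}

We now apply Theorem~\ref{thm:recover} to the matroids for which $\G$
gives the numbers of connected flags exactly.

Let $\omega$ be a word in the letters $\mathsf{s}$ and $\mathsf{p}$.
Start with $U_{1,2}$, with one element marked, and read $\omega$ from
left to right.  At each $\mathsf{s}$ add an element in series with the
marked element, at each $\mathsf{p}$ add one in parallel with it, and
in both cases move the mark to the new element.  The resulting
series-parallel network $M_\omega$ is a \emph{snake}.  A comparison of
bases shows that $M_\omega$ is the lattice path matroid of a strip of
unit cells, in which each $\mathsf{s}$ puts a cell above the previous
one and each $\mathsf{p}$ puts a cell to its right.  The region of any
other connected lattice path matroid with at least two elements
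contains a $2\times2$ block of cells, which yields a $U_{2,4}$-minor.
Thus the graphic lattice path matroids are the direct sums of snakes,
loops, and isthmuses (see also~\cite{kmr}).

In the next theorem, $M'$ is not assumed to be a lattice path matroid.

\begin{thm}\label{thm:snake}
  If $M$ is a snake and $M'$ is a matroid with $\G(M')=\G(M)$, then
  $M'$ is isomorphic to $M$.
\end{thm}

\begin{proof}
  Since $\beta(M')=\beta(M)=1$, the matroid $M'$ is a series-parallel
  network, and $c_{M'}=c_M$ by Lemma~\ref{lem:flags}.  By
  Theorem~\ref{thm:recover}, it suffices to show that $M'$ is a snake.
  We may assume that it has at least three elements.

  Let $t=(m,r)$ be the type of $M$.  Let $e$ be the sum of
  $c_M(u,\bar u)$ over the points $u$ of height $1$, plus the sum of
  $c_M(\bar u,u)$ over the points $u$ of abscissa $1$, where $0<u<t$.
  We claim that $e\leq 2$.  By Eq.~(\ref{eq:two}), $e$ counts the
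  points of height $1$ and the points of abscissa $m-1$ in the chains
  $A$ and $B$; each chain has at most one of each kind.  If $A$ has a
  point of height $1$, then $Q$ begins with $NE$.  If $B$ has a point
  of abscissa $m-1$, then $P$ begins with $EN$.  These cannot both
  occur, for the paths would meet at $(1,1)$, which is not $t$ when
  there is a corner.  The same holds with $A$ and $B$ interchanged,
  which proves the claim.

  By the theorem of Cunningham and Edmonds~\cite[Theorem 8.3.10]{ox},
  $M'$ is obtained by $2$-sums along a tree whose vertices are labelled
  by circuits, cocircuits, and $3$-connected minors of $M'$.  Each
  label has at least three elements, and no two circuits and no two
  cocircuits are adjacent.  A $3$-connected matroid with at least four
  elements has a $U_{2,4}$- or $M(K_4)$-minor, so only circuits and
  cocircuits occur.

  Assume the tree has more than one vertex, and consider a leaf that is
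  labelled by a cocircuit.  Let $X$ be the set of elements of this
  cocircuit other than its basepoint.  Then $M'|X$ is $U_{1,|X|}$ with
  $|X|\geq2$.  The matroid $M'/X$ is obtained by discarding the leaf
  and contracting the basepoint from the adjacent circuit.  This leaves
  a circuit with at least two elements, so $M'/X$ is connected and has
  at least two elements.  Thus $X$ gives a connected flag of $M'$ of a
  type that occurs in the first sum defining $e$.  Dually, a leaf that
  is labelled by a circuit gives a flag of a type that occurs in the
  second sum.  Distinct leaves of the same kind give distinct flags, so
  the tree has at most two leaves.

  Hence the tree is a path.  Forming the $2$-sum with a circuit (resp.\
  cocircuit) of $k$ elements amounts to making $k-2$ series (resp.\
  parallel) extensions at the basepoint.  Building $M'$ along the path
  therefore exhibits it as some $M_\omega$.
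\end{proof}

Theorem~\ref{thm:snake} and Lemmas~\ref{lem:FG} and~\ref{lem:comp} give
the following result.

\begin{cor}\label{cor:graphic}
  A graphic lattice path matroid is determined among all matroids by
  its $\G$-invariant.  A loopless graphic lattice path matroid $M$ is
  determined among all loopless matroids by $F(M)$.
\end{cor}

\section{Almost All Lattice Path Matroids}\label{sec:most}

By~\cite{config}, Corollary~\ref{cor:graphic} cannot extend to most
lattice path matroids, so in this section both matroids are assumed to
be lattice path matroids.  We use only part (a) of
Lemma~\ref{lem:flags}, applied to triples for which the last two terms
of Eq.~(\ref{eq:three}) vanish.  Throughout, $S$ denotes $A\cup B$.

\begin{dfn}
  Distinct points $g$ and $h$ of $S$ are \emph{detached} if either they
  are incomparable, or their positive difference $v$ satisfies
  $v\notin S$ and $\bar v\notin S$.  A connected lattice path matroid
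  of type $t>0$ is \emph{irregular} if, for all $h,h'\in S$, each of
  the sets $A-B$ and $B-A$ has a point that is detached from both $h$
  and $h'$.
\end{dfn}

\begin{thm}\label{thm:irregular}
  If $M$ is irregular and $M'$ is a lattice path matroid with
  $\G(M')=\G(M)$, then $M'$ is isomorphic to $M$.
\end{thm}

\begin{proof}
  The matroid $M'$ has the same type as $M$, and it is connected since
  $\beta(M')=\beta(M)$.  By Lemma~\ref{lem:flags} and
  Eq.~(\ref{eq:two}), its corner sets satisfy $A'\cup B'=S$.

  We claim that detached points $g$ and $h$ lie in a common corner set
  of $M$ if and only if they lie in a common corner set of $M'$.  If
  they are incomparable, then they do so in neither matroid.  If $g<h$,
  then Eq.~(\ref{eq:three}) shows that, in each matroid, the number of
  connected flags of type $(g,h-g,\bar h)$ is $\same(g,h)$.  The claim
  now follows from Lemma~\ref{lem:flags}.

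  In particular, if $g\in A-B$ and $h\in B-A$ are detached, then one of
  them is in $A'-B'$ and the other is in $B'-A'$.  Any two points of
  $B-A$ are detached from a common point of $A-B$.  Hence, after
  interchanging $A'$ and $B'$ if necessary, we have
  $B-A\subseteq B'-A'$.  Each point of $A-B$ is detached from a point
  of $B-A$, so $A-B\subseteq A'-B'$.  Each point of $A\cap B$ is
  detached from a point of $A-B$ and from a point of $B-A$, so by the
  claim it is in $A'\cap B'$.  Thus $A=A'$ and $B=B'$.
\end{proof}

\begin{thm}\label{thm:most}
  There is a constant $\rho<1$ such that, among the isomorphism classes
  of connected lattice path matroids on $n$ elements, the proportion
  that are not irregular is $O(\rho^n)$.
\end{thm}

\begin{proof}
  The number of pairs $(P,Q)$ that give connected matroids on $n$
  elements is the Catalan number
  $\frac1n\binom{2n-2}{n-1}$~\cite{lpm1}, which has order
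  $4^nn^{-3/2}$.  By Theorem~\ref{thm:bdm}, each isomorphism class
  arises from at most two pairs.  Rotation interchanges $A$ and $B$, so
  it is enough to bound the number of pairs for which, for some
  $h,h'\in S$, no point of $A-B$ is detached from both.

  Fix $P$, and hence $t$, and fix points $h$ and $h'$ strictly between
  $0$ and $t$.  There are at most $2^nn^4$ such choices.  Given any
  path $Q$ from $0$ to $t$, let $V$ be the set of lattice points $v$
  for which $v$ or $\bar v$ is on $P$ or on $Q$.  Call a point $g$ at
  which $Q$ turns from East to North \emph{good} if $\bar g$ is not on
  $P$ and none of the points $\pm(g-h)$ and $\pm(g-h')$ is in $V$.  If
  $M[P,Q]$ is connected and $h,h'\in S$, then a good point is in $A-B$
  and is detached from $h$ and $h'$.  Thus it suffices to show that at
  most $O(2^n\rho_0^n)$ paths $Q$ have no good point, for an absolute
  constant $\rho_0<1$.

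  Let $k=|h|$ and $k'=|h'|$.  For a point $g$ of level $\ell$, the
  conditions on $\pm(g-h)$ and $\pm(g-h')$ involve $Q$ only through its
  points on the levels that are congruent modulo $n$ to
  \begin{equation}\label{eq:levels}
    \ell-k,\qquad \ell-k',\qquad k-\ell,\qquad k'-\ell.
  \end{equation}
  Since $V$ has at most four points on each level, at most nine points
  of level $\ell$ are excluded from being good: one by the condition on
  $\bar g$, four by $h$, and four by $h'$.

  We next choose places at which $Q$ can be changed independently.
  Choose $K\in\{20,40,80\}$ so that neither $\min(k,n-k)$ nor
  $\min(k',n-k')$ lies strictly between $K/2$ and $K$.  A \emph{center}
  is an odd multiple $\ell$ of $K$ with $K\leq\ell\leq n-K$, and its
  \emph{block} is the set of levels strictly between $\ell-K$ and
  $\ell+K$.  The blocks are disjoint.  Discard each center whose own
  block contains one of the last two levels in~(\ref{eq:levels}).  For
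  such a center, $2\ell$ is within $K$ of one of $k$, $k+n$, $k'$, and
  $k'+n$, so at most four centers are discarded.  Join two of the
  remaining centers if the block of one contains a level
  in~(\ref{eq:levels}) for the other.  This graph has average degree at
  most $8$, so it has an independent set $L$ with
  $$|L|\geq\bigl(\lfloor n/160\rfloor-4\bigr)/9.$$

  Fix the points of $Q$ on all levels outside the blocks of the centers
  in $L$.  Let $\ell\in L$, and assume that the points of $Q$ on levels
  $\ell-K$ and $\ell+K$ differ by $(K,K)$.  Consider filling the gap
  between them with
  $$N^iE^{K-i}N^{K-i}E^i,\qquad 0\leq i\leq K/2.$$
  These fillings, of which there are at least eleven, turn from East to
  North at distinct points $g$ of level $\ell$.  By the choice of $K$
  and $L$, all points of $Q$ on the levels in~(\ref{eq:levels}) have
  been fixed, with two possible exceptions: the first level when
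  $\min(k,n-k)\leq K/2$, and the second when $\min(k',n-k')\leq K/2$.
  In these cases the corresponding condition holds for all of the
  fillings.  Indeed, if $k\leq K/2$, the condition is that $g-h$ is not
  on $Q$, and the point of $Q$ on that level is $g-(k,0)$, while $h>0$.
  If $n-k\leq K/2$, the condition is that $g+\bar h$ is not on $Q$, and
  the point of $Q$ on that level is $g+(0,n-k)$, while $\bar h>0$.  The
  same applies to $h'$.  Hence at least one filling gives a good point,
  however the other blocks are filled.

  To count the paths $Q$ with no good point, first choose the
  $n-2K|L|$ steps outside the gaps, then the number $j$ of North steps
  in each gap, and then the fillings.  By the last paragraph, a gap has
  at most $\binom{2K}{j}$ admissible fillings if $j\neq K$, and at most
  $\binom{2K}{K}-1$ if $j=K$.  The number of these paths is therefore
  at most
  $$2^{\,n-2K|L|}\,(4^K-1)^{|L|}\leq 2^n(1-4^{-80})^{|L|},$$
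  as needed.
\end{proof}

Theorems~\ref{thm:irregular} and~\ref{thm:most} and Lemma~\ref{lem:FG}
give the main result of this section.

\begin{cor}\label{cor:most}
  All but an exponentially small proportion of the connected lattice
  path matroids on $n$ elements are determined by $\G$ among lattice
  path matroids, and by $F$ among loopless lattice path matroids.
\end{cor}

\section{Lattice Path Matroids with the Same Tutte
  Polynomial}\label{sec:tutte}

In this section we show that the Tutte polynomial fails to distinguish
even snakes.  The substitution that we use is modelled on the
composition of ribbons by which Billera, Thomas, and van
Willigenburg~\cite{btw} produced equal ribbon Schur functions.
Coincidences of a similar kind among polynomials of two-bridge knots
were found by Kanenobu~\cite{kanenobu}.  Write $T(\omega)$ for the
Tutte polynomial of $M_\omega$.  The following identity makes the
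substitution applicable.

\begin{lemma}\label{lem:chord}
  For all words $\mu$ and $\nu$, we have
  $T(\mu\,\mathsf{sps}\,\nu)=T(\mu\,\mathsf{ss}\,\nu)+T(\mu)\,T(\nu)$.
\end{lemma}

\begin{proof}
  To a snake $M$ with marked element $e$, associate the column vector
  whose entries are the Tutte polynomials of $M\del e$ and $M/e$.  For
  $U_{1,2}$ this vector is $(x,y)^{\top}$, and the Tutte polynomial of
  $M$ is the sum of the two entries.  By the deletion-contraction rule,
  appending $\mathsf{s}$ or $\mathsf{p}$ multiplies the vector on the
  left by
  $$R_{\mathsf{s}}=\begin{pmatrix}x&0\\1&1\end{pmatrix}
  \qquad\text{or}\qquad
  R_{\mathsf{p}}=\begin{pmatrix}1&1\\0&y\end{pmatrix},$$
  respectively.  The lemma follows from the computation
  $$R_{\mathsf{s}}R_{\mathsf{p}}R_{\mathsf{s}}
  -R_{\mathsf{s}}R_{\mathsf{s}}
  =R_{\mathsf{s}}\begin{pmatrix}1\\y-1\end{pmatrix}
  \begin{pmatrix}0&1\end{pmatrix}R_{\mathsf{s}}
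  =\begin{pmatrix}x\\y\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix}.$$
\end{proof}

\begin{thm}\label{thm:tutte}
  For each $k\geq 1$, there are $2^k$ pairwise nonisomorphic snakes on
  $(3^{k+2}-1)/2$ elements that have the same Tutte polynomial.
\end{thm}

\begin{proof}
  For a word $\mu$ and a sequence $\epsilon$ of $j-1$ zeros and ones,
  let $\mu[\epsilon]$ consist of $j$ copies of $\mu$, with the $i$-th
  and $(i+1)$-st copies separated by $\mathsf{ss}$ if $\epsilon_i=0$
  and by $\mathsf{sps}$ if $\epsilon_i=1$.  Let $H_j(\mu)$ be
  $T(\mu[\epsilon])$ for the sequence $\epsilon$ of $j-1$ zeros.
  Repeated use of Lemma~\ref{lem:chord} gives
  \begin{equation}\label{eq:expand}
    T(\mu[\epsilon])=\sum H_{i_1}(\mu)\,H_{i_2-i_1}(\mu)\cdots
    H_{j-i_q}(\mu),
  \end{equation}
  where the sum is over all subsets $\{i_1<\cdots<i_q\}$ of
  $\{i\,:\,\epsilon_i=1\}$, and the empty set contributes $H_j(\mu)$.
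  Note that the right side is unchanged when $\epsilon$ is reversed.

  Write $\mu\approx\nu$ if $H_j(\mu)=H_j(\nu)$ for all $j\geq1$.  This
  implies $T(\mu)=T(\nu)$.  The word that defines $H_j(\mu[01])$ is
  $\mu[\epsilon]$ for $\epsilon=(010)^{j-1}01$, and the word that
  defines $H_j(\mu[10])$ is $\mu[\epsilon']$ for the reversed sequence
  $\epsilon'=(100)^{j-1}10$.  Hence, by Eq.~(\ref{eq:expand}), if
  $\mu\approx\nu$, then
  $$\mu[01]\approx\mu[10]\approx\nu[01]\approx\nu[10].$$

  Let $\Omega_0=\{\mathsf{sp}\}$, and let $\Omega_{k}$ consist of the
  words $\mu[01]$ and $\mu[10]$ with $\mu\in\Omega_{k-1}$.  By
  induction, $\Omega_k$ consists of $2^k$ distinct words of length
  $(3^{k+2}-5)/2$, all related by $\approx$.  A snake has two more
  elements than its word has letters.  By part (i) of
  Theorem~\ref{thm:bdm}, distinct words give isomorphic snakes only if
  one is the reverse of the other.  This does not occur in $\Omega_k$,
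  since each of its words begins with $\mathsf{s}$ and ends with
  $\mathsf{p}$.
\end{proof}

For $k=1$ the two words are $\mathsf{sp\,ss\,sp\,sps\,sp}$ and
$\mathsf{sp\,sps\,sp\,ss\,sp}$.  The corresponding snakes have $13$
elements, rank $8$, and $245$ bases.  By Corollary~\ref{cor:graphic},
the $2^k$ matroids in Theorem~\ref{thm:tutte} have $2^k$ different
quasisymmetric functions.

We close with the obstacle to a full answer to the question of
Penaguiao and Rehberg.  Theorem~\ref{thm:recover} holds for all
connected lattice path matroids, so it would suffice to prove part (b)
of Lemma~\ref{lem:flags} for any two of them.  The proof given there
cannot be adapted merely by changing $\lambda$.  The identity
$$\G(U_{2,4})=2\,\G(M_{\mathsf{sp}})-\G(U_{1,2}\oplus U_{1,2})$$
shows that no linear function of $\G$ is $1$ on all connected lattice
path matroids and $0$ on all disconnected ones.  We do not know whether
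two nonisomorphic connected lattice path matroids can have the same
$\G$-invariant; by our results, neither could be a snake or be
irregular.

\end{document}
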